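\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mc}{\mathcal}
\newcommand{\wt}{\widetilde}

\title[Matroid Unions]{Matroid Unions: Binary Minors and Reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The independent sets of a union of matroids are the unions of
  independent sets, one from each summand.  We show that if a
  $3$-connected binary matroid with at least four elements is a minor
  of a union, then it is isomorphic to a minor of a summand.  A
  corollary is Recski's conjecture that a union of graphic matroids is
  either graphic or nonbinary.  We also treat Welsh's problem of
  characterizing the matroids that are not nontrivial unions.
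  Recognizing them is coNP-complete, even in rank five, so they have
  no good characterization unless $\mathrm{NP}=\mathrm{coNP}$.
\end{abstract}

\maketitle

\section{Introduction}

Given matroids $M_1,M_2,\ldots,M_k$ on a finite set $E$, the sets
$I_1\cup I_2\cup\cdots\cup I_k$ with $I_i$ independent in $M_i$ are
the independent sets of a matroid, the \emph{union} $M_1\vee
M_2\vee\cdots\vee M_k$.  We call the matroids $M_i$ its
\emph{summands}.  This paper concerns two old questions about unions.

In 1982, Recski~\cite{recski} conjectured that if a union of graphic
matroids is binary, then it is graphic.  This was known when the
summands have rank one~\cite{dsw} and when they are all
equal~\cite{lr}.  Csehi and Recski~\cite{cr} later proved it for two
summands, one of which, apart from loops, is a circuit or a parallel
class.  We prove the conjecture by showing that unions never create
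$3$-connected binary minors with four or more elements, whatever the
summands are and whether or not the union is binary.  The closest
earlier result we know is that of Sims~\cite{sims}, which gives this
conclusion for the minor $M(K_4)$.

A matroid $M$ is \emph{reducible} if $M=M_1\vee M_2$ for some matroids
$M_1$ and $M_2$ that both differ from $M$; otherwise it is
\emph{irreducible}.  In 1971, Welsh~\cite{welsh} asked for a
characterization of the irreducible matroids.  Cunningham~\cite{cun}
solved the binary case: a loopless binary matroid is irreducible
exactly when it and its single-element deletions are connected.  We
show that the general problem has a negative answer in the sense of
complexity theory, since irreducibility is coNP-complete.

One of our lemmas adapts a step in Bonin's work~\cite{bonin} on transversal
matroids, which are the unions of matroids of rank at most one.  Bonin
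verifies the Mason--Ingleton inequalities by ordering cyclic flats so
that their semimodular inequalities telescope, and he reaches minors
by lifting their cyclic flats to the given matroid.  We carry out such
a telescoping in all summands of a union at once.  When equality holds
in the union, it must hold in each summand.

Section~\ref{sec:background} collects the facts we use.  Recski's
conjecture is proved in Section~\ref{sec:minors}, and Welsh's problem
is treated in Section~\ref{sec:reducible}.
Section~\ref{sec:examples} shows that the hypotheses of our theorem on
minors are needed and applies that theorem to induced matroids.  We
end with a few questions.

\section{Background}\label{sec:background}

Oxley's book~\cite{ox} is our reference for undefined terms and
standard results.  A set is \emph{cyclic} in a matroid $M$ if it is a
(possibly empty) union of circuits, that is, if its complement is a
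flat of $M^*$.  We write $\mc{Z}(M)$ for the lattice of cyclic flats
of $M$.  These flats and their ranks give the rank of any set:
\begin{equation}\label{eq:cyclic}
  r(X)=\min\{r(F)+|X-F|\,:\,F\in\mc{Z}(M)\}.
\end{equation}
To construct matroids, we use the following result
from~\cite{cyclic,thesis}.

\begin{prop}\label{prop:axioms}
  Let $\mc{Z}$ be a collection of subsets of $E$ that is a lattice
  under inclusion, and let $r:\mc{Z}\rightarrow\mathbb{Z}$ satisfy
  \begin{itemize}
  \item[(a)] $r(X)=0$ if $X$ is the least member of $\mc{Z}$,
  \item[(b)] $0<r(Y)-r(X)<|Y-X|$ if $X\subsetneq Y$, and
  \item[(c)] $r(X)+r(Y)\geq r(J)+r(I)+|(X\cap Y)-I|$ if $X$ and $Y$
    are incomparable and have join $J$ and meet $I$.
  \end{itemize}
  Then $\mc{Z}$ is the collection of cyclic flats of a matroid on $E$
  whose rank function extends $r$.
\end{prop}

Given matroids $M_1,M_2,\ldots,M_k$ on $E$, we denote the rank
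function of $M_i$ by $r_i$ and we set $s=r_1+r_2+\cdots+r_k$.  By the
matroid union theorem (see~\cite[Section~11.3]{ox}), the rank of $X$
in the union is
\begin{equation}\label{eq:union}
  \min\{s(Y)+|X-Y|\,:\,Y\subseteq X\}.
\end{equation}
The next result is a routine consequence, and we make no claim to its
novelty.

\begin{prop}\label{prop:add}
  For a matroid $M$ on $E$ with rank function $r$, the following are
  equivalent:
  \begin{itemize}
  \item[(i)] $M=M_1\vee M_2\vee\cdots\vee M_k$;
  \item[(ii)] $r\leq s$, with equality on all cyclic sets of $M$;
  \item[(iii)] $r\leq s$, with equality on all cyclic flats of $M$.
  \end{itemize}
\end{prop}

\begin{proof}
  Assume (i).  Taking $Y=X$ in~(\ref{eq:union}) gives $r\leq s$.  If
  $Y$ attains the minimum in~(\ref{eq:union}), then $r(X)\geq
  r(Y)+|X-Y|$, so the elements of $X-Y$ are isthmuses of $M|X$.  When
  $X$ is cyclic, this forces $Y=X$.  Thus (ii) holds, and (ii) clearly
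  implies (iii).

  Assume (iii).  Since $s(Y)+|X-Y|\geq r(Y)+|X-Y|\geq r(X)$, the
  minimum in~(\ref{eq:union}) is at least $r(X)$.  If $F$ attains the
  minimum in~(\ref{eq:cyclic}), then $s(X\cap F)+|X-F|\leq
  s(F)+|X-F|=r(X)$, so (i) holds.
\end{proof}

The \emph{nullity} of a set $X$ is $|X|-r(X)$.  Sets $X$ and $Y$ form
a \emph{modular pair} if $r(X)+r(Y)=r(X\cup Y)+r(X\cap Y)$, or,
equivalently, if the same equation holds for nullity.  We use two
immediate consequences of this definition and semimodularity.
\begin{itemize}
\item[(M1)] If $Y\subseteq\cl(X\cap Y)$, then $(X,Y)$ is a modular
  pair.
\item[(M2)] If $(X,Y)$ is a modular pair, $X\subseteq
  X'\subseteq\cl(X)$, and $Y\subseteq Y'\subseteq\cl(Y)$, then
  $(X',Y')$ is a modular pair and $X'\cap Y'\subseteq\cl(X\cap Y)$.
\end{itemize}

A \emph{cycle} of a binary matroid $R$ is a disjoint union of
circuits.  Under symmetric difference, the cycles form a vector space
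over $\mathrm{GF}(2)$ whose dimension is the nullity of $E(R)$.  Let
$C$ be a circuit of $R$.  The map $D\mapsto D-C$ takes the cycle space
of $R$ onto that of $R/C$, and its kernel is $\{\emptyset,C\}$.  We
call a circuit $P$ of $R/C$ an \emph{ear} of $C$.  The nonempty cycles
of $R$ that are contained in $C\cup P$ are $C$, $A\cup P$, and $B\cup
P$, for some complementary subsets $A$ and $B$ of $C$.  If $A$ and $B$
are both nonempty, then we say that $P$ \emph{splits} $C$ into $A$ and
$B$.  In that case the three cycles are circuits.  Any two of them
form a modular pair, since their union has nullity two and their
intersection is independent.

\section{Binary minors of unions}\label{sec:minors}

We first state Recski's conjecture, in a form that also covers minors
of unions.

\begin{thm}\label{thm:recski}
  Every binary minor of a union of graphic matroids is graphic.  In
  particular, a union of graphic matroids is either graphic or
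  nonbinary.
\end{thm}

We deduce this at the end of the section from our main result.

\begin{thm}\label{thm:main}
  Let $N$ be a $3$-connected binary matroid with at least four
  elements.  If $N$ is a minor of $M_1\vee M_2\vee\cdots\vee M_k$,
  then some $M_i$ has a minor that is isomorphic to $N$.
\end{thm}

Restriction commutes with union, but contraction does not, so $N$ need
not be a union of minors of the summands.  We therefore stay in the
union $M$.  Proposition~\ref{prop:add} gives $r=s$ on the cyclic sets
of $M$, and the work lies in extending this equality to enough other
sets to account for every subset of $E(N)$.

The following reductions and notation are in force until
Theorem~\ref{thm:main} is proved.  Set $T=E(N)$.  By restricting all
summands, we may assume that $N=M/(E-T)$.  Since $N$ has no isthmuses,
those of $M$ lie in $E-T$.  Deleting them has the same effect as
contracting them, so we may also assume that $M$ has no isthmuses.
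Set $K=M^*$ and $R=N^*$.  Thus, $K$ is loopless and $R=K|T$.  The
matroid $R$ is binary and $3$-connected, and it is simple since
$|T|\geq 4$.  In this section, closures and modular pairs are taken in
$K$.

Let $\nu$ and $\nu_i$ be the nullity functions of $K$ and $M_i^*$, so
$$\nu(X)=r(E)-r(E-X)\qquad\text{and}\qquad
\nu_i(X)=r_i(E)-r_i(E-X),$$
and set $\sigma=\nu_1+\nu_2+\cdots+\nu_k$.  Since $E$ is cyclic in
$M$, Proposition~\ref{prop:add} gives $0\leq\sigma\leq\nu$.

\begin{dfn}
  A subset $X$ of $E$ is \emph{tight} if $\sigma(X)=\nu(X)$.  A
  sequence $A_1,A_2,\ldots,A_t$ of subsets of $E$ is a \emph{modular
    ordering} if $(A_1\cup\cdots\cup A_j,\,A_{j+1})$ is a modular pair
  for $1\leq j<t$.
\end{dfn}

Independent sets of $K$ are tight since their nullity is zero.  Flats
of $K$ are tight by Proposition~\ref{prop:add}.  The first lemma
produces more tight sets.  Its proof is the equality case of the
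telescoping argument in~\cite[Lemma~3.6]{bonin}, in dual form.

\begin{lemma}\label{lemma:tele}
  If $A_1,A_2,\ldots,A_t$ is a modular ordering of tight sets, then
  their union $U$ is tight, as is each set $B_j=(A_1\cup\cdots\cup
  A_j)\cap A_{j+1}$.  In particular, the union and the intersection of
  a modular pair of tight sets are tight.
\end{lemma}

\begin{proof}
  Semimodularity in $M_i^*$ gives
  $$\nu_i(A_1\cup\cdots\cup A_j)+\nu_i(A_{j+1})\leq
  \nu_i(A_1\cup\cdots\cup A_{j+1})+\nu_i(B_j).$$
  With $\nu$ in place of $\nu_i$, equality holds.  Summing over $j$
  and $i$, we get
  $$\sum_{j=1}^t\sigma(A_j)\leq\sigma(U)+\sum_{j=1}^{t-1}\sigma(B_j)
  \leq\nu(U)+\sum_{j=1}^{t-1}\nu(B_j)=\sum_{j=1}^t\nu(A_j).$$
  The first and last sums are equal.  Since $\sigma\leq\nu$, it
  follows that $\sigma(U)=\nu(U)$ and $\sigma(B_j)=\nu(B_j)$ for all
  $j$.
\end{proof}

\begin{lemma}\label{lemma:hull}
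  Each subset $X$ of $E$ is contained in a least tight set $\tau(X)$,
  and $\tau(X)\subseteq\cl(X)$.  If $(X,Y)$ is a modular pair, then
  $\tau(X\cup Y)=\tau(X)\cup\tau(Y)$.
\end{lemma}

\begin{proof}
  Since $\cl(X)$ is tight, there is a minimal tight set $S$ with
  $X\subseteq S\subseteq\cl(X)$.  Let $S'$ be any tight set that
  contains $X$.  The pair $(S',S)$ is modular by (M1), so $S\cap S'$
  is tight, and the minimality of $S$ gives $S\subseteq S'$.  This
  proves the first assertion, from which it follows that $\tau$
  preserves inclusion.  If $(X,Y)$ is a modular pair, then so is
  $(\tau(X),\tau(Y))$ by (M2).  Thus, $\tau(X)\cup\tau(Y)$ is tight,
  which gives the second assertion.
\end{proof}

The next two lemmas concern binary matroids only.  They are in the
spirit of Tutte's theory of bridges~\cite{tutte}.

\begin{lemma}\label{lemma:two}
  If $\alpha$ and $\beta$ are nonzero linear maps on the cycle space
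  of a connected binary matroid, then $\alpha(P)\ne0$ and
  $\beta(P)\ne0$ for some circuit $P$.
\end{lemma}

\begin{proof}
  Fix a basis.  The fundamental circuits span the cycle space, and
  their intersection graph is connected since the matroid is
  connected.  Take a shortest path $C_1,C_2,\ldots,C_t$ in this graph
  with $\alpha(C_1)\ne0$ and $\beta(C_t)\ne0$.  Then $\alpha(C_j)=0$
  for $j>1$, and $\beta(C_j)=0$ for $j<t$, so neither map vanishes on
  the cycle $P=C_1+C_2+\cdots+C_t$.

  Every cycle is the sum of the fundamental circuits of its nonbasis
  elements, so a cycle that is contained in $P$ has the form
  $\sum_{j\in J}C_j$.  Nonconsecutive circuits on the path are
  disjoint, so an element of $C_j\cap C_{j+1}$ is in no other circuit
  on the path and is not in $P$.  Therefore $j\in J$ if and only if
  $j+1\in J$.  Thus, $P$ is a circuit.
\end{proof}

\begin{lemma}\label{lemma:cross}
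  Let $\{X,Y\}$ be a partition of a circuit $C$ of $R$ with
  $|X|,|Y|\geq2$.  Some ear splits $C$ into two sets, each of which
  meets both $X$ and $Y$.
\end{lemma}

\begin{proof}
  For a cycle $D$ of $R$, let $\alpha(D-C)$ be the class of $D\cap X$
  in the quotient space $2^X/\{\emptyset,X\}$, and let $\beta(D-C)$ be
  the class of $D\cap Y$ in $2^Y/\{\emptyset,Y\}$.  Since $D-C$
  determines $D$ up to the addition of $C$, these are well-defined
  linear maps on the cycle space of $R/C$.  An ear $P$ has the
  required property if and only if $\alpha(P)\ne0$ and $\beta(P)\ne0$.

  Suppose there is no such ear.  By Lemma~\ref{lemma:two}, on the
  cycle space of each component of $R/C$, at least one of $\alpha$ and
  $\beta$ is zero.  Let $U$ be the union of the components on which
  $\beta$ is zero, and let $V$ be the union of the others.  A cycle of
  $R/C$ that is contained in $U$ is $D-C$ for a cycle $D$ of $R$ with
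  $D\cap Y\in\{\emptyset,Y\}$.  Adding $C$ if needed, we may take
  $D\subseteq X\cup U$.  Thus, $\nu(X\cup U)$ is at least the nullity
  of $U$ in $R/C$.  Likewise, $\nu(Y\cup V)$ is at least the nullity
  of $V$ in $R/C$.  These two nullities in $R/C$ add up to $\nu(T)-1$,
  so
  $$r_R(X\cup U)+r_R(Y\cup V)\leq |T|-\nu(T)+1=r_R(T)+1.$$
  Hence $(X\cup U,Y\cup V)$ is a $2$-separation of $R$, which is a
  contradiction.
\end{proof}

For $a\in T$, let $\wt{a}=\cl(\{a\})$ be the parallel class of $a$ in
$K$.  These classes are pairwise disjoint since $R$ is simple.  For
$X\subseteq T$, let $\wt{X}$ be the union of the classes $\wt{a}$ with
$a\in X$.

\begin{lemma}\label{lemma:circuit}
  If $C$ is a circuit of $R$, then $\tau(C)\subseteq\wt{C}$.
\end{lemma}

\begin{proof}
  Suppose $z\in\tau(C)-\wt{C}$.  If an ear $P$ splits $C$ into $A$ and
  $B$, then by Lemma~\ref{lemma:hull},
  $$\tau(C)\subseteq\tau(C\cup P)=\tau(A\cup P)\cup\tau(B\cup P).$$
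  Name the two parts so that $z\in\tau(A\cup P)$.  Then
  $z\in\cl(C)\cap\cl(A\cup P)$, so applying (M2) to the modular pair
  $(C,A\cup P)$ gives
  \begin{equation}\label{eq:ear}
    z\in\tau(A\cup P)\cap\cl(A).
  \end{equation}

  First assume $|C|\geq4$.  The dual of $K|(C\cup z)$ is loopless and
  has rank two, so its hyperplanes partition $C\cup z$.  They are the
  complements of the circuits of $K|(C\cup z)$, and one of them is
  $\{z\}$.  Call the others \emph{blocks}.  Thus, the blocks partition
  $C$, and they are the sets $C-D$ where $D$ is a circuit of $K$ with
  $z\in D\subseteq C\cup z$.  Since $z$ is not a loop and
  $z\notin\wt{C}$, each such circuit has at least three elements, so
  each block omits at least two elements of $C$.

  Let $X$ be a block with at least two elements if there is one;
  otherwise let $X$ be the union of two blocks.  Set $Y=C-X$.  Then
  $|X|,|Y|\geq2$, and each block is contained in $X$ or in $Y$.  Take
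  an ear as in Lemma~\ref{lemma:cross}.  By~(\ref{eq:ear}), some
  circuit $D$ satisfies $z\in D\subseteq A\cup z$, so $B$ is contained
  in the block $C-D$.  This is impossible since $B$ meets both $X$ and
  $Y$.

  Since $R$ is simple, the only other case is $|C|=3$.  As $R$ is
  connected, some circuit $D$ of $R$ meets both $C$ and $T-C$.  The
  set $D-C$ is a disjoint union of ears of $C$ and is independent in
  $R$, so each of these ears splits $C$.  Let $P$ be one of them, and
  choose $A$ as in~(\ref{eq:ear}).  Since $z\notin\wt{C}$, we have
  $|A|=2$.  A three-element circuit of a simple binary matroid is a
  flat, so $P\cap\cl(C)=\emptyset$.  This gives $|P|\geq2$ and, since
  $z\in\cl(C)$, it also gives $z\notin\wt{P}$.  Thus, the circuit
  $C'=A\cup P$ has at least four elements and $z\in\tau(C')-\wt{C'}$,
  contrary to the first case.
\end{proof}

\begin{lemma}\label{lemma:tight}
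  For every subset $X$ of $T$, the set $\wt{X}$ is tight.
\end{lemma}

\begin{proof}
  Let $B$ be a basis of $R|X$ and, for $a\in X-B$, let $C_a$ be the
  fundamental circuit of $a$.  List first $B$, then the sets
  $\tau(C_a)$ with $a\in X-B$, and then the flats $\wt{a}$ with $a\in
  X$.  All of these sets are tight.  The subset $C_a-a$ of $B$ spans
  $\tau(C_a)$, and $a$, which lies in an earlier set, spans $\wt{a}$.
  By (M1), the list is a modular ordering.  Its union is $\wt{X}$ by
  Lemma~\ref{lemma:circuit}, so Lemma~\ref{lemma:tele} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  For $a\in T$ and $1\leq i\leq k$, let $I_{i,a}$ be a basis of
  $M_i/(E-\wt{a})$.  Thus, $|I_{i,a}|=\nu_i(\wt{a})$, and adjoining
  $I_{i,a}$ to any subset of $E-\wt{a}$ raises its rank in $M_i$ by
  $\nu_i(\wt{a})$.  Set $W=E-\wt{T}$ and $I_i=\bigcup_{a\in
    T}I_{i,a}$.  Let $N_i=M_i/(W\cup I_i)$ and, for $X\subseteq T$,
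  let $h_i(X)$ be the rank of $\wt{X}-I_i$ in $N_i$.  Then
  \begin{align*}
    h_i(X)&=\Bigl(r_i(W\cup\wt{X})+\sum_{a\in T-X}\nu_i(\wt{a})\Bigr)
    -\Bigl(r_i(W)+\sum_{a\in T}\nu_i(\wt{a})\Bigr)\\
    &=\nu_i(\wt{T})-\nu_i(\wt{T}-\wt{X})-\sum_{a\in X}\nu_i(\wt{a}).
  \end{align*}
  All sets in the last line are tight by Lemma~\ref{lemma:tight}.
  Also, $\nu(\wt{Y})=\nu(Y)+\sum_{a\in Y}\nu(\wt{a})$ for $Y\subseteq
  T$.  Summing over $i$ therefore gives
  \begin{equation}\label{eq:sum}
    \sum_{i=1}^k h_i(X)=\nu(T)-\nu(T-X)=r_N(X).
  \end{equation}

  It remains to see that only one term in this sum is not identically
  zero.  (This is a simple case of a result of Nguyen~\cite{nguyen}.)
  Since $N$ is loopless, equation~(\ref{eq:sum}) shows that each $a\in
  T$ lies in exactly one of the sets $T_i=\{a\,:\,h_i(\{a\})=1\}$.  If
  $a\notin T_i$, then $\wt{a}-I_i$ consists of loops of $N_i$, so
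  $h_i(X)=h_i(X\cap T_i)$ for all $X$.  Equation~(\ref{eq:sum}) now
  gives
  $$r_N(T)=\sum_{i=1}^k h_i(T_i)=\sum_{i=1}^k r_N(T_i).$$
  Since $N$ is connected, $T_i=T$ for some $i$, and so $h_i=r_N$.
  Each set $\wt{a}-I_i$ then has rank one in $N_i$.  Choose a nonloop
  from each of these sets.  The restriction of $N_i$ to the chosen
  elements is a minor of $M_i$ that is isomorphic to $N$.
\end{proof}

\begin{cor}\label{cor:class}
  Let $\mc{M}$ be a class of matroids that contains all matroids with
  at most three elements and is closed under isomorphism, minors,
  direct sums, and $2$-sums.  Every binary minor of a union of members
  of $\mc{M}$ is in $\mc{M}$.
\end{cor}

\begin{proof}
  Otherwise, take a smallest binary minor $N$ of the union that is not
  in $\mc{M}$.  It has at least four elements.  A matroid that is not
  $3$-connected is a direct sum or a $2$-sum of two matroids that are
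  isomorphic to proper minors of it~\cite[Section~8.3]{ox}, so $N$ is
  $3$-connected.  By Theorem~\ref{thm:main}, some summand has a minor
  isomorphic to $N$, so $N\in\mc{M}$, which is a contradiction.
\end{proof}

Taking $\mc{M}$ to be the class of graphic matroids proves
Theorem~\ref{thm:recski}.  The corollary applies equally to cographic
matroids, to regular matroids, and to the cycle matroids of planar
graphs.

\section{Deciding whether a matroid is reducible}\label{sec:reducible}

In this section a matroid is given by its ground set and the list of
its bases.  (See~\cite{mayhew} for a study of such input.)  For
matroids of bounded rank, this list has size polynomial in $|E|$.

\begin{thm}\label{thm:np}
  Deciding whether a matroid of rank five is reducible is NP-complete.
  It remains NP-hard for matroids that are representable over
  $\mathbb{Q}$.
\end{thm}

\begin{cor}
  Unless $\mathrm{NP}=\mathrm{coNP}$, there is no characterization of
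  the irreducible matroids that gives each of them a certificate that
  can be checked in polynomial time.
\end{cor}

The problem is in NP: each summand has rank at most five, so its bases
can be listed and checked in polynomial time, and the equation
$M=M_1\vee M_2$ can be verified on the sets of size at most six.  For
hardness we use a theorem of Tovey~\cite{tovey}: satisfiability is
NP-complete for formulas in conjunctive normal form in which each
clause has exactly three literals, on distinct variables, and each
variable occurs at most four times.  Let $\Phi$ be such a formula.  We
may assume that it has at least three clauses.

To the $t$-th literal of the $j$-th clause we associate a five-element
set $L_{j,t}$, called a \emph{literal set}, as follows.
\begin{itemize}
\item For each $j$, put a new element $a_j$ in $L_{j,1}$, $L_{j,2}$,
  and $L_{j,3}$, and put a new element $b_j$ in $L_{j,1}$ and
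  $L_{j,2}$.
\item For each pair consisting of a positive and a negative occurrence
  of the same variable, put a new element in the two corresponding
  sets.
\item Each set now has at most five elements.  Bring its size up to
  five with new elements that lie in no other set.
\end{itemize}
Thus, $L_{j,1}\cap L_{j,2}=\{a_j,b_j\}$, any other two literal sets
share at most one element, and no element lies in sets from three
different clauses.  Let $D_1,D_2,D_3,D_4$ be pairwise disjoint sets of
three new elements each, and let $E$ be the set of all elements
introduced.

Consider the following sets and ranks, where $p\ne q$.
$$\begin{array}{c|ccccc}
  \text{set} & \emptyset & D_p & D_p\cup D_q & L_{j,t} & E\\ \hline
  \text{rank} & 0 & 2 & 4 & 4 & 5
\end{array}$$
These sets form a lattice, and conditions (a) and (b) of
Proposition~\ref{prop:axioms} are clear.  Condition (c) holds with
equality for $D_p$ and $D_q$.  Any other incomparable pair consists
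either of disjoint sets of ranks two and four, for which (c) reads
$6\geq5$, or of two sets of rank four, for which the right side of (c)
is at most $7$.  We thus obtain a matroid $M_\Phi$ of rank five.
By~(\ref{eq:cyclic}), a set $X$ is independent in $M_\Phi$ if and only
if
\begin{equation}\label{eq:indep}
  |X|\leq5,\qquad X\text{ is not a literal set},\qquad\text{and}\qquad
  |X\cap D_p|\leq2\text{ for all }p.
\end{equation}
The bases of $M_\Phi$ can be listed in polynomial time, so the next
three lemmas prove Theorem~\ref{thm:np}.

\begin{lemma}
  If $M_\Phi$ is reducible, then $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
  Let $M_\Phi=M_1\vee M_2$, where neither summand is $M_\Phi$.  Both
  summands have positive rank, and $s(E)=5$ by
  Proposition~\ref{prop:add}, so we may assume that $r_2(E)$ is $1$ or
  $2$.

  Suppose $r_2(E)=1$.  For $p\ne q$ we have $s(D_p\cup
  D_q)=s(D_p)+s(D_q)$.  Since $r_1$ and $r_2$ are subadditive, the
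  same equation holds for each of them, so $r_2(D_p)+r_2(D_q)\leq1$.
  Thus, three of the sets $D_p$ consist of loops of $M_2$.  Their
  union $X$ has $s(X)\leq4$ and $r(X)=5$, contrary to
  Proposition~\ref{prop:add}.  Hence $r_1(E)=3$ and $r_2(E)=2$.

  Let $L$ be a literal set.  Since $s(L)=4$, the set $L$ spans one
  summand and has rank $r_i(E)-1$ in the other summand, $M_i$.  Say
  that $L$ has \emph{type} $i$.  For $e\notin L$ we have $s(L\cup
  e)\geq r(L\cup e)=5$, so $L$ is a hyperplane of $M_i$.  In
  particular, $L$ contains all loops of $M_i$.  Since no element lies
  in sets from three clauses, it follows that if every clause has a
  set of type $i$, then $M_i$ is loopless.

  Any two distinct hyperplanes of the rank-two matroid $M_2$ intersect
  in its set of loops.  Since $L_{j,1}\cap L_{j,2}\ne L_{j,1}\cap
  L_{j,3}$, every clause has a set of type $1$.  Thus, $M_1$ is
  loopless.  If all three sets of the $j$-th clause had type $1$, then
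  $$\emptyset\subsetneq\{a_j\}\subsetneq\{a_j,b_j\}\subsetneq
  L_{j,1}\subsetneq E$$
  would be a chain of flats of $M_1$, which is impossible in rank
  three.  So every clause has a set of type $2$, and $M_2$ is
  loopless.  The sets of type $2$ are therefore pairwise disjoint, so
  no two of them correspond to complementary literals.  Making their
  literals true satisfies $\Phi$.
\end{proof}

\begin{lemma}
  If $\Phi$ is satisfiable, then $M_\Phi$ is reducible.
\end{lemma}

\begin{proof}
  Fix a satisfying assignment and, in each clause, choose the set of
  one true literal.  The chosen sets are pairwise disjoint.  Let $M_2$
  be the loopless rank-two matroid on $E$ whose parallel classes are
  the chosen sets, the sets $D_p$, and the remaining singletons.

  Partition $E$ into \emph{points} as follows: the sets $D_p$, the
  pairs $\{a_j,b_j\}$ for which $L_{j,3}$ is chosen, and the remaining
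  singletons.  Each unchosen literal set is a union of at least four
  points, and two unchosen literal sets share at most one point.
  Hence there is a loopless rank-three matroid $M_1$ on $E$ whose
  parallel classes are the points and whose lines with more than two
  points are the unchosen literal sets.  A chosen set $L$ has at most
  one element in each point and at most two in each line, so $M_1|L$
  is $U_{3,5}$.

  We verify condition (iii) of Proposition~\ref{prop:add}.  The pair
  $(r_1,r_2)$ takes the value $(1,1)$ on $D_p$, the value $(2,2)$ on
  $D_p\cup D_q$ and on each unchosen literal set, the value $(3,1)$ on
  each chosen set, and the value $(3,2)$ on $E$.  Thus, $s=r$ on
  $\mc{Z}(M_\Phi)$.  To prove $r\leq s$, it suffices to show that
  $|X|\leq s(X)$ for each nonempty set $X$ that
  satisfies~(\ref{eq:indep}).  Both summands are loopless, so we may
  assume $|X|\geq3$.  If $r_2(X)=1$, then $X$ is a proper subset of a
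  chosen set, so $s(X)=4\geq|X|$.  Now let $r_2(X)=2$.  Since $X$ has
  at most two elements in each point, $r_1(X)\geq2$, which suffices if
  $|X|\leq4$.  If $|X|=5$, then $X$ meets at least three points and
  lies in no literal set, so $r_1(X)=3$ and $s(X)=5$.

  Thus, $M_\Phi=M_1\vee M_2$, and both summands have rank less than
  five.
\end{proof}

\begin{lemma}
  The matroid $M_\Phi$ is representable over $\mathbb{Q}$.
\end{lemma}

\begin{proof}
  Assign one vector $n_L$ of $\mathbb{Q}^5$ to each literal set $L$
  and three vectors to each set $D_p$.  Choose them generically, so
  that any five are independent and the spans of any three disjoint
  triples have zero intersection.  For $e\in E$, let $S_e$ consist of
  the vectors assigned to the sets that contain $e$, so $|S_e|\leq3$.
  Let $V_e$ be the span of $S_e$, and represent $e$ by a generic
  vector of $V_e^\perp$.  The literal sets and the sets $D_p$ are
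  dependent in this representation, so, by~(\ref{eq:indep}), all
  dependent sets of $M_\Phi$ are.

  By Rado's theorem (see~\cite[Section~11.2]{ox}), generic vectors,
  one from each subspace in a family, are independent provided that,
  for all $m$, any $m$ of the subspaces span a space of dimension at
  least $m$.  It thus suffices to show that if a nonempty set $X$
  satisfies~(\ref{eq:indep}), then $V=\bigcap_{e\in X}V_e$ has
  dimension at most $5-|X|$.  This is clear if $|X|\leq2$.

  Call two elements \emph{twins} if they lie in the same set $D_p$ or
  form a pair $\{a_j,b_j\}$.  Each element of $X$ has at most one twin
  in $X$.  Let $e$ and $f$ be distinct and not twins.  If $|S_e\cup
  S_f|\leq5$, then $V_e\cap V_f$ is the span of $S_e\cap S_f$, so it
  is zero or is spanned by some $n_L$.  Otherwise $S_e$ and $S_f$ are
  disjoint triples, and $V_e\cap V_f$ has dimension one.  Thus, $\dim
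  V\leq1$ when $|X|\geq3$.

  Finally, suppose $|X|=5$ and $V\ne0$.  Take three elements of $X$,
  no two of which are twins.  Their sets $S_e$ cannot be three
  disjoint triples, so $V$ is spanned by some $n_L$.  Since $n_L\in
  V_e$ only when $e\in L$, we get $X=L$, contrary
  to~(\ref{eq:indep}).
\end{proof}

\section{Examples and induced matroids}\label{sec:examples}

The hypothesis that $N$ is binary cannot be dropped from
Theorem~\ref{thm:main}, nor can $\mathrm{GF}(2)$ be replaced by
another field, since $U_{2,4}=U_{1,4}\vee U_{1,4}$.  The next result
shows that $3$-connectivity is exactly the right connectivity
hypothesis.

\begin{thm}
  Let $N$ be a loopless binary matroid with at least four elements.
  The class of matroids with no minor isomorphic to $N$ is closed
  under union if and only if $N$ is $3$-connected.
\end{thm}

\begin{proof}
  One implication is Theorem~\ref{thm:main}.  If $N$ is not
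  $3$-connected, then it is a direct sum or a $2$-sum of matroids
  $N_1$ and $N_2$ that have fewer elements than $N$.  Extend both to
  $E(N_1)\cup E(N_2)$ by adding loops.  Neither extension has enough
  nonloops to have a minor isomorphic to $N$.  In the first case their
  union is $N$.  In the second case their union is the series
  connection of $N_1$ and $N_2$, and contracting its basepoint gives
  $N$.
\end{proof}

Let $Q$ be a matroid and let $G$ be a bipartite graph with vertex
classes $S$ and $E(Q)$.  The subsets of $S$ that can be matched in $G$
onto independent sets of $Q$ are the independent sets of the matroid
\emph{induced} from $Q$ by $G$.

\begin{thm}\label{thm:induced}
  Let $N$ be a $3$-connected binary matroid with at least four
  elements.  If a matroid induced from $Q$ by a bipartite graph has a
  minor isomorphic to $N$, then so does $Q$.
\end{thm}

\begin{proof}
  For $q\in E(Q)$, let $M_q$ be the rank-one matroid on $S\cup E(Q)$
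  whose nonloops are $q$ and its neighbors in $G$.  Let $Q'$ be $Q$
  with the elements of $S$ added as loops, and let $M$ be the union of
  $Q'$ and all matroids $M_q$.  An element $q$ of $E(Q)$ is a nonloop
  only in $M_q$ and possibly $Q'$.  Thus, for $X\subseteq S$, the set
  $X\cup E(Q)$ is independent in $M$ if and only if $X$ can be matched
  onto an independent set of $Q$.  The induced matroid is therefore
  $M/E(Q)$.  Since $N$ has rank greater than one and has no loops, the
  result follows from Theorem~\ref{thm:main}.
\end{proof}

Ingleton called a class of matroids \emph{complete} if it is closed
under minors, duals, direct sums, truncations, and induction by
directed graphs.  By~\cite[Theorems~6.1 and~6.3]{bs}, this is
equivalent to being closed under minors, duals, direct sums, and
induction by bipartite graphs.  Theorem~\ref{thm:induced} thus has the
following corollary.  The case $\mc{N}=\{M(K_4)\}$ is the theorem of
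Sims~\cite{sims}.

\begin{cor}
  Let $\mc{N}$ be a dual-closed set of $3$-connected binary matroids,
  each with at least four elements.  The matroids that have no minor
  isomorphic to a member of $\mc{N}$ form a complete class.
\end{cor}

\section{Open problems}

We have not resolved the following questions.
\begin{enumerate}
\item For which nonbinary matroids $N$ does the conclusion of
  Theorem~\ref{thm:main} hold?  Our proof uses the binary hypothesis
  only to obtain Lemma~\ref{lemma:circuit}.
\item Can reducibility be decided in polynomial time for matroids of
  rank at most four?
\item For a fixed prime power $q>2$, can reducibility be decided in
  polynomial time from a representation over $\mathrm{GF}(q)$?
\end{enumerate}

\end{document}
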